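\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\CC}{\mathbb{C}}
\begin{document}

\begin{center}
{\LARGE Duality for $SU\!\times\!\cdots\!\times\! SU\!\times\! SO$ and
$SU\!\times\!\cdots\!\times\! SU\!\times\! Sp$\\[2mm]
with Arbitrary Meson Deformations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\noindent
An orientifold sixplane and $2n$ rotated fivebranes give $\mathcal N$=1 theories with $n-1$ unitary gauge factors, one orthogonal or symplectic factor, bifundamentals and quarks. We derive their Seiberg duals for every $n$, including the superpotential and the meson dictionary, from the elementary dualities. We then determine the higgsing of the dual caused by an arbitrary meson deformation: the number of colors lost by each factor is the rank of an explicit matrix. With one quartic coupling per sixbrane, this gives exactly the ranks and flavors predicted by linking numbers, for all sixbrane positions and angles. The duality and the higgsing rule extend to orientifold projections of quivers of type $A$, $D$ and $E$.

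\newpage
\section{Introduction}

Fourbranes suspended between rotated fivebranes carry four-dimensional $\mathcal N$=1 gauge theories \cite{hw,egk,barbon}. Reversing the order of the fivebranes at fixed linking numbers is expected to give the Seiberg dual \cite{sei}. With three fivebranes one recovers a product group duality of \cite{ils}. With four, Brodie and Hanany found that the branes give a smaller dual group than field theory, and they repaired this by adding semi-infinite fourbranes \cite{bh}. A geometric reading of these extra branes is given in \cite{at}.

Lopez and Ormsby \cite{lo} obtained the duals of $SU\times SO$ and $SU\times Sp$, which come from four fivebranes and an orientifold sixplane, and met the same mismatch. They traced it to a quartic coupling between quarks and bifundamentals, which higgses the dual theory. They exhibited the higgsing for one such coupling and suggested that the mechanism is general.

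Duals for longer chains were proposed in \cite{bh,at} for unitary groups and in \cite{aot} for alternating orthogonal and symplectic groups. Elementary dualities of ADE quivers act as Weyl reflections \cite{cfikv}. The closest recent work is that of Fang \cite{fang}, which builds on the index method of \cite{ffx}. It proposes duals for all unitary ADE quivers, also with adjoint fields, counts their mesons, and obtains their ranks from a sequence of dualities given by the longest element of the Weyl group. The intermediate superpotentials are omitted there. They are worked out for two unitary nodes in \cite{fk}.

We obtain three results.
\begin{enumerate}
\item We derive the dual of the orientifold chain of any length, the case of \cite{lo} being $n=2$. The derivation controls the superpotential through all $n^2$ steps. In particular it shows that every mass term needed along the way is generated.
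\item For every meson deformation we find the vacuum of the dual theory with vanishing mesons, its unbroken gauge group and its light quarks. To our knowledge this is new for long unitary quivers too.
\item We show that the mechanism of \cite{lo} accounts for the whole mismatch, for any number of fivebranes and any sixbrane positions and angles. We also show that the quartic couplings are necessary.
\end{enumerate}
Section 2 describes the electric theory, section 3 derives the first result and section 4 the other two. Section 5 extends the first two to the remaining Dynkin diagrams and projections.

Our dynamical assumption is the usual one. The elementary dualities for $SU$, $SO$ and $Sp$ \cite{sei,is,ip} may be applied to one factor while the others are spectators, and massive fields may be integrated out. The rest is algebra, for which we borrow a theorem of Etingof and Rains \cite{er}, an argument from the theory of quivers with potential \cite{dwz}, and the minimal realization of linear systems theory \cite{hk}.

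\section{Brane Configuration}

Put $v=x_4+ix_5$ and $w=x_8+ix_9$. We take $L$ fivebranes ordered along $x_6$, the $a$-th lying on the line
\begin{equation}
\ell_a\equiv w-\mu_a v=0 .
\end{equation}
No two of them are parallel. The interval $i$ between fivebranes $i$ and $i+1$ contains $N_i$ fourbranes and $F_i$ sixbranes.

Without an orientifold the gauge group is $\prod_{i=1}^{L-1}SU(N_i)$, acting on color spaces $V_i$. There are $F_i$ flavors $Q_i,\wt Q_i$ and bifundamentals $X_a:V_{a-1}\to V_a$, $\wt X_a:V_a\to V_{a-1}$, which are zero for $a=1,L$. Integrating out the adjoint fields gives
\begin{equation}\label{wchain}
W_m=\sum_i\frac1{2m_i}\Tr\big(X_i\wt X_i-\wt X_{i+1}X_{i+1}\big)^2,\qquad m_i=\mu_{i+1}-\mu_i .
\end{equation}
We have kept the traces of the adjoints. Dropping them adds double-trace terms, which we discuss at the end of section 3. Couplings of the quarks are postponed to section 4. We call this unitary theory the cover.

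Now let $L=2n$, $\mu_{L+1-a}=-\mu_a$, and place an orientifold sixplane of charge $4\epsilon$, $\epsilon=\pm1$, in the middle interval \cite{ll}. It pairs $V_i$ with $V_{\bar\imath}$, where $\bar\imath=L-i$, by a bilinear form of symmetry $\epsilon$, and imposes
\begin{equation}\label{proj}
X_{L+1-a}=X_a^T,\qquad \wt X_{L+1-a}=\wt X_a^T,\qquad \wt Q_{\bar\imath}=Q_i^T .
\end{equation}
The gauge group becomes $SU(N_1)\times\cdots\times SU(N_{n-1})\times G$. Here $G=SO(N_n)$ for $\epsilon=1$ and $G=Sp(N_n)$ for $\epsilon=-1$, with $N_n$ the dimension of the defining representation. The factor $G$ has $F_n$ quarks, and we assume that it has no global anomaly. The superpotential is half that of the cover.

For $n=2$ we recover the single-trace terms of \cite{lo},
\begin{equation}
\frac{m_1+m_2}{2m_1m_2}\Tr(X\wt X)^2-\frac1{2m_2}\Tr X\wt X(X\wt X)^T .
\end{equation}

It is convenient to use a notation that makes sense on any simply laced Dynkin diagram. With $X_{a,a-1}=X_a$ and $X_{a-1,a}=(-1)^a\wt X_a$, we have
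\begin{equation}\label{w}
W_m=\sum_i\frac{1}{2m_i}\Tr D_i^2,\qquad D_i=\sum_{j\sim i}X_{ij}X_{ji},
\end{equation}
where $j\sim i$ means that the nodes are adjacent. Let $C$ be the Cartan matrix, $h$ the Coxeter number, $\alpha_i$ the simple roots and $\omega_i$ the fundamental weights. For a root $\beta=\sum\beta^i\alpha_i$ put $m(\beta)=\sum\beta^im_i$ and $F(\beta)=\sum\beta^iF_i$. The absence of parallel fivebranes reads
\begin{equation}\label{reg}
m(\beta)\neq0\quad\text{for every root }\beta .
\end{equation}
We set $\epsilon_i=0,1,-1$ for nodes of type $SU,SO,Sp$ and define
\begin{equation}
H_{ij}=\sum_{\beta>0}\beta^i\beta^j=h\,(C^{-1})_{ij},\qquad \eta_i=4\sum_j(C^{-1})_{ij}\epsilon_j .
\end{equation}
For the chain, $h=L$ and $H_{ij}=\min(i,j)\,(L-\max(i,j))$, while $\eta_j=\eta_{\bar\jmath}=2\epsilon j$ for $j\le n$.

The chiral mesons are $\wt Q_j\,p(X)\,Q_i$, where $p$ is a path from $i$ to $j$, read from right to left. Let $\Lambda$ be the algebra of paths modulo the F-terms of (\ref{w}), and $e_i$ the trivial path at $i$. The F-terms say that $z=\sum_i(-1)^iD_i/m_i$ is central. Hence $\Lambda$ is the centrally extended preprojective algebra of \cite{er}. It is proved there (section 3.2) that under (\ref{reg}) this algebra is finite dimensional, with matrix Hilbert series $(1+t^2+\dots+t^{2h-2})(1-(2-C)t+t^2)^{-1}$. At $t=1$ this gives
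\begin{equation}\label{dim}
\dim e_j\Lambda e_i=H_{ij}.
\end{equation}

For the chain we can be more explicit. Define elements of $\Lambda$ by $v=z$ and
\[
we_i=X_i\wt X_i+\mu_ive_i=\wt X_{i+1}X_{i+1}+\mu_{i+1}ve_i .
\]
Both are central, and crossing fivebrane $a$ and returning multiplies a path by $\ell_a$. Every path is therefore a polynomial in $v,w$ times the straight path with the same ends. An excursion beyond either end of the chain vanishes, so
\begin{equation}\label{ring}
e_j\Lambda e_i\cong\CC[v,w]\big/\big(\ell_1\cdots\ell_{\min(i,j)},\ \ell_{\max(i,j)+1}\cdots\ell_L\big).
\end{equation}
There are no further relations, since by B\'ezout's theorem the right side already has dimension $H_{ij}$. Transposition acts by $(v,w)\to(-v,w)$.

\section{Dual Theory}

The dual of the orientifold chain has a gauge group of the same type, with
\begin{equation}\label{ranks}
\wt N_j=2n\sum_{i<n}\min(i,j)F_i+njF_n+4\epsilon j-N_j,\qquad j=1,\dots,n .
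\end{equation}
For $n=2$, $F_1=F$ and $F_2=2G$ these are the ranks of \cite{lo}. The dual contains bifundamentals $Y$, quarks $q,\wt q$, and a singlet $M_I$ for each meson $\wt Qp_IQ$, where $p_I$ runs over a basis of $\Lambda$. The charges are listed in table \ref{t1}.

In the cover the dual superpotential is
\begin{equation}\label{wdual}
\wt W=-W_m(Y)+\sum_I\Tr M_I\,\wt q\,p^I(Y)\,q .
\end{equation}
The $p^I$ form a second basis of $\Lambda$, with $p^I$ running opposite to $p_I$. If we define a nondegenerate pairing by $\langle p_I,p^J\rangle=\delta_I^J$, the dictionary obeys
\begin{equation}\label{assoc}
\langle p,\,p'y\rangle=\langle\phi(y)\,p,\,p'\rangle\qquad\text{for all }p,p',y\in\Lambda ,
\end{equation}
where $\phi$ is an automorphism of $\Lambda$ which rescales each bifundamental. This property will determine the higgsing in section 4.

These statements hold whenever the intermediate ranks, given in (\ref{inter}) below, are at least 2 for $SU$ and $Sp$ and at least 5 for $SO$. The elementary dualities then take their standard form. We now derive the statements.

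\begin{table}[t]
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|}\hline
 & gauge & flavor & $U(1)_R$\\ \hline\hline
$X_{ij}$ & $(N_i,\overline N_j)$ & $1$ & $\frac12$\\ \hline
$Q_i$;\ $\wt Q_i$ & $N_i$;\ $\overline N_i$ & $F_{iL}$;\ $F_{iR}$ & $R_i=1-\frac{(CN)_i-4\epsilon_i}{2F_i}$\\ \hline\hline
$Y_{ij}$ & $(\wt N_i,\overline{\wt N}_j)$ & $1$ & $\frac12$\\ \hline
$q_i$;\ $\wt q_i$ & $\wt N_i$;\ $\overline{\wt N}_i$ & $\overline F_{iR}$;\ $\overline F_{iL}$ & $2-\frac h2-R_i$\\ \hline
$M_I=\wt Q_jp_IQ_i$ & $1$ & $(F_{iL},F_{jR})$ & $R_i+R_j+\frac12\,\text{length}(p_I)$\\ \hline
\end{tabular}
\caption{Electric and magnetic fields, before the identification of mirror images.}\label{t1}
\end{center}
\end{table}

\paragraph{One step.}
We draw each field as an arrow. For every node $f$ we add two flavor vertices $f^\pm$, with $Q_f:f^-\to f$ and $\wt Q_f:f\to f^+$. In each duality frame the superpotential will be a formal sum of closed paths of length at least three.

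Let $k$ be a gauge node without loops. Collect its incoming arrows in a row $A$ and its outgoing arrows in a column $B$. Seiberg duality replaces them by mesons $Z=BA$ and reversed arrows $A^*,B^*$, with
\begin{equation}\label{step}
W\to W(Z)-\frac1{m_k}\Tr ZA^*B^*,\qquad N_k\to N_{\rm in}-N_k+4\epsilon_k .
\end{equation}
Here $N_{\rm in}$ is the total number of fundamentals in $A$, and the coefficient $-1/m_k$ is a normalization of the dual quarks. We then integrate out all massive fields.

This rule also covers the orientifold. If $\bar k\ne k$, the two nodes are not adjacent, and dualizing the $SU$ factor means applying (\ref{step}) at both. If $\bar k=k$, then $B=A^T$ and $Z$ is symmetric or antisymmetric. The projection of (\ref{step}) is then the $SO$ or $Sp$ duality of \cite{sei,is,ip}. Integrating out commutes with the projection, because we can split the fields into light and massive ones invariantly, and the equations of the massive fields have a unique power series solution.

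We first follow the part of $W$ without flavor, supposing it to be (\ref{w}). For $j,l\sim k$ put $Z_{jl}=X_{jk}X_{kl}$, $y_{jl}=Y_{jk}Y_{kl}$ and $D'_j=D_j-Z_{jj}$. The affected terms become
\begin{equation}
\frac1{2m_k}\sum_{j,l\sim k}\Tr(Z-y)_{jl}(Z-y)_{lj}-\frac{\Tr D_k(Y)^2}{2m_k}
+\sum_{j\sim k}\frac{\Tr(D_j'+Z_{jj})^2}{2m_j}.
\end{equation}
All $Z_{jl}$ are massive, since $m_j+m_k\neq0$ by (\ref{reg}). Eliminating them leaves
\begin{equation}\label{refl}
-\frac{\Tr D_k(Y)^2}{2m_k}+\sum_{j\sim k}\frac{\Tr(D'_j+y_{jj})^2}{2(m_j+m_k)} .
\end{equation}
This is again (\ref{w}), with $m_k\to-m_k$ and $m_j\to m_j+m_k$. It is a Weyl reflection, as in \cite{cfikv}, so (\ref{reg}) is preserved. No loops or new bifundamentals remain.

\paragraph{Vanishing paths.}
To control the quarks, let $J$ be the algebra of all formal sums of paths, flavor arrows included, modulo the F-terms. Integrating out does not change $J$. Following \cite{dwz}, we show that under (\ref{step}) the part of $J$ with both ends different from $k$ maps onto the same part of the new algebra.

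The old part is generated by $Z$ and the arrows $c$ not touching $k$. With $G=\partial W/\partial Z$, its relations are $\partial W/\partial c=0$, $GZ=0$ and $ZG=0$. The new F-terms are
\[
\partial W/\partial c=0,\qquad A^*B^*=m_kG,\qquad B^*Z=0,\qquad ZA^*=0 .
\]
They imply the old relations, so the map is well defined. They also express every passage $A^*B^*$ through $k$ by the old generators, so it is onto.

The map preserves the ends of paths. In the electric theory, all nontrivial paths between flavor vertices go from a minus vertex to a plus vertex. Hence in every frame:
\begin{quote}
(V) A path of positive length between flavor vertices vanishes in $J$ unless it goes from a minus vertex to a plus vertex.
\end{quote}

\paragraph{The sequence.}
We order the steps by the longest Weyl element, as in \cite{fang}. Attach a root $\beta_i$ to each node, starting with $\beta_i=\alpha_i$. At each step dualize a node with $\beta_k>0$, together with its mirror, and replace $\beta_k\to-\beta_k$ and $\beta_j\to\beta_j+\beta_k$ for $j\sim k$.

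Then $\beta_i=\pi\alpha_i$ for a Weyl element $\pi$ whose length grows by one with each reflection. The process ends at the longest element, where $\beta_i=-\alpha_{i^*}$ for a diagram automorphism $*$. Each positive root is used once. For the chain $i^*=L-i$, and the positive roots form $n^2$ mirror orbits.

By (\ref{refl}) the masses in each frame are $m(\beta_i)$. We claim the following about the flavored fields.
\begin{itemize}
\item[(i)] If $\beta_i>0$, node $i$ has $\beta_i^f$ arrows $f^-\to i$ and as many arrows $i\to f^+$, for each $f$. If $\beta_i<0$, it has $|\beta_i^f|$ of each of the reversed arrows instead.
\item[(ii)] All gauge singlets go from minus to plus vertices. Their number from $f^-$ to $f'^+$ is $\sum\beta^f\beta^{f'}$, summed over the roots already used.
\end{itemize}
Suppose this holds and dualize $k$. Since $\beta_k>0$, the new singlets are as in (ii). They cannot have mass terms, as no arrow goes from a plus to a minus vertex. The quarks at $k$ are reversed, and each neighbor $j$ gains $\beta_k^f$ arrows $f^-\to j$ and as many arrows $j\to f^+$. So (i) holds for the net numbers of arrows.

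It remains to show that no opposite pair $Q:f^-\to j$, $q:j\to f^-$ stays massless. If one did, (V) would give $qQ=0$ in $J$. Once the massive fields are gone, all F-terms have length at least two. The path $qQ$ could therefore only occur in the F-term of an arrow $f^-\to f^-$, and there is no such arrow. The same argument applies at $f^+$. This proves (i) and (ii).

The rank rule now reads $N_k\to\sum_{j\sim k}N_j+F(\beta_k)-N_k+4\epsilon_k$. Since $C\eta=4\epsilon$, it says that $\nu=\sum_i(N_i-\eta_i)\beta_i$ decreases by $F(\beta_k)\beta_k$. The roots already used are the $\beta>0$ with $\pi^{-1}\beta<0$. Pairing with $\lambda=\pi\omega_i$, we find the rank of node $i$ in the frame $\pi$:
\begin{equation}\label{inter}
N_i^\pi=\eta_i+(\lambda,\nu_0)+\sum_{\beta>0}F(\beta)\max\big(0,-(\lambda,\beta)\big),
\end{equation}
where $\nu_0$ is the electric value of $\nu$.

Our condition on the ranks holds in a large region. If $\nu_0=\sum x_\beta F(\beta)\beta$ with $\delta\le x_\beta\le1-\delta$, then $N_i^\pi-\eta_i\ge\delta\min_fF_f$. This is the orientifold version of the stability region of \cite{fang}. For large $F_f$ it includes the theories whose quarks have a common R-charge $0<R<1$, for which $x_\beta=2(1-R)/h$.

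In the last frame we rename node $i^*$ as $i$. It has mass $-m_i$, one pair $q_i:i^+\to i$ and $\wt q_i:i\to i^-$, and rank
\begin{equation}\label{genranks}
\wt N_i=(HF)_i+\eta_i+\eta_{i^*}-N_i .
\end{equation}
For the orientifold chain this is (\ref{ranks}). By (ii) there are $H_{ij}$ singlets from $i^-$ to $j^+$.

\paragraph{The superpotential.}
In the last frame a closed path can visit the flavor vertices only through a sequence $\wt q$, $M$, $q$. Therefore
\begin{equation}
\wt W=-W_m(Y)+\sum_I\Tr M_I\,\wt q\,p^I(Y)\,q+O(M^2)
\end{equation}
for some $p^I$. Give degree $\frac12$ to $X$, degree $0$ to $Q,\wt Q$, and degree $1-d$ to the reverse of an arrow of degree $d$. Every step keeps $W$ homogeneous of degree 2, so each order in $M$ is a polynomial.

By (V), every $\wt q\,p(Y)\,q$ vanishes modulo the F-terms. At $M=0$ the only F-terms left are $\partial W_m/\partial Y$ and $\wt q\,p^Iq$. Hence the $p^I$ span $\Lambda$. By (\ref{dim}) their number equals its dimension, so they form a basis.

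The higher terms can now be removed. A term of lowest order $r\ge2$ in $M$ has the form $\Tr S\,\wt q\,p\,q$, with $S$ of order $r$. Write $p=\sum c_Ip^I+\sum u\,(\partial W_m/\partial Y)\,u'$. The substitution
\begin{equation}\label{redef}
M_I\to M_I-c_IS,\qquad Y\to Y+\sum u'qS\wt qu
\end{equation}
cancels the term and otherwise changes only orders higher than $r$. With an orientifold we average it over transposition. Repeating this gives (\ref{wdual}), through a change of variables which is a power series in $M$ with polynomial coefficients.

A path from a minus to a plus vertex is now either a singlet or zero in $J$. The singlets are independent in $J$, since no F-term is linear. The electric mesons map onto their span, and the dimensions agree by (\ref{dim}). Thus $M_I=\wt Qp_IQ$ for a basis $p_I$ of $\Lambda$.

\paragraph{The dictionary.}
Let $x=X_{ji}$ and let $\zeta:j^+\to i^+$ be an infinitesimal constant matrix. The electric superpotential is invariant under $\delta\wt Q_i=\zeta\wt Q_jx$.

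Such an invariance survives each step. The variations at node $k$ must have the form $\delta A=AU$ and $\delta B=U'B$, and then (\ref{step}) is invariant under
\[
\delta Z=U'Z+ZU,\qquad \delta A^*=-UA^*,\qquad \delta B^*=-B^*U' .
\]
Integrating out and changes of variables also preserve invariances. Since $\delta$ preserves the F-term relations, it acts on $J$, and by construction it commutes with the maps between frames.

Write $M[p]$ for the singlet that equals $\wt QpQ$. In the last frame we thus have $\delta M[p]=\zeta M[xp]+O(M^2)$. A path containing $\zeta$ either begins with it or contains a singlet. So the only variation of order zero in $M$ is $\delta q_j=u(Y)\,q_i\zeta$, with $u$ a homogeneous combination of paths from $i$ to $j$. The part of $\delta\wt W=0$ linear in $M$, taken modulo $\partial W_m/\partial Y$, reads
\begin{equation}
\sum_Ixp_I\otimes p^I+\sum_Ip_I\otimes p^Iu=0 .
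\end{equation}
Equivalently, $\langle xp,p'\rangle=-\langle p,p'u\rangle$. In particular $u\neq0$ in $\Lambda$.

By homogeneity $u$ has length $1+2(\deg q_j-\deg q_i)$. The lengths obtained from $X_{ji}$ and $X_{ij}$ are both positive and add up to 2. Hence both equal 1, and $u=cx$ with $c\ne0$. Putting $\phi(x)=-x/c$ and iterating gives (\ref{assoc}). Since the pairing is nondegenerate, (\ref{assoc}) also shows that $\phi$ preserves the relations of $\Lambda$. This completes the derivation.

\paragraph{A check.}
The 't Hooft anomalies match because they match at each step. We can also test the orientifold term of (\ref{ranks}) independently. The mesons $Q_j^TpQ_j$, with $p\in e_{\bar\jmath}\Lambda e_j$, form $n_+$ symmetric and $n_-$ antisymmetric tensors of $SU(F_j)$, of cubic anomaly $F_j\pm4$. Matching $SU(F_j)^3$ requires
\[
\wt N_j=(HF)_j+4(n_+-n_-)-N_j .
\]
The difference $n_+-n_-$ is $\epsilon$ times the trace of $v\to-v$ on (\ref{ring}). This map exchanges the two relations, both of degree $j$, so its graded trace is $(1-t^j)(1+t^j)/(1-t^2)$. At $t=1$ we get $n_+-n_-=\epsilon j$, as required.

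Finally, terms quadratic in the traces $\Tr X_{ij}X_{ji}$, such as the one in \cite{lo}, can be carried along order by order in their coefficients. By homogeneity they become terms quadratic in $\Tr Y_{ij}Y_{ji}$, plus terms containing singlets. The latter are removed by (\ref{redef}), with $S$ now allowed to contain traces. The ranks and the spectrum are unchanged.

\section{Brane moves}

We now compute the ranks predicted by the branes, using the rules of \cite{hw,bh}. The linking number of a fivebrane is the number of fourbranes ending on it from the right, minus the number from the left, plus the number of non-parallel sixbranes to its left. The same holds with fivebranes and sixbranes exchanged.

We reverse the order of the fivebranes and give the label $j$ to the interval between fivebranes $j+1$ and $j$. Each sixbrane is moved until no fourbranes end on it, unless it first meets a parallel fivebrane, which it may not cross. It contributes an amount $d_j$ to $N_j+\wt N_j^{\rm brane}$, with $d_0=d_L=0$.

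Take a sixbrane in interval $i$. By reflection we may assume that, if it is parallel to a fivebrane $a$, then $a\le i$. Below, $[\,\cdot\,]$ is 1 if the condition holds and 0 otherwise.

\medskip\noindent
{\it Free case.} The sixbrane is parallel to no fivebrane, or $a>L-i$. It ends in interval $L-i$ with no fourbranes attached, and gives one flavor there. Conservation for fivebrane $b$ gives $d_b-d_{b-1}=[b\le L-i]-[b>i]$, so
\begin{equation}\label{free}
d_j=\min(i,\,j,\,L-i,\,L-j).
\end{equation}

\noindent
{\it Blocked case.} Here $a\le L-i$. The sixbrane stops just to the right of fivebrane $a$ and is joined to it by $L-i-a+1$ fourbranes. These supply a flavor of node $a$, as in \cite{egk,bh}. If $a>1$, the sixbrane also meets the color fourbranes of node $a-1$ and gives a flavor there. For $b\ne a$ we have $d_b-d_{b-1}=[b<a]-[b>i]$, so
\begin{equation}\label{blocked}
d_j=j\quad(j<a),\qquad d_j=L-\max(i,j)\quad(j\ge a).
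\end{equation}

The orientifold counts as $4\epsilon$ free sixbranes in the middle interval. It contributes $4\epsilon j$, in agreement with (\ref{ranks}). A flavor, however, contributes $H_{ij}$ to (\ref{genranks}) and not $d_j$. For example, a sixbrane with $a=i\le n$ and its mirror leave the branes short by
\begin{equation}\label{deficit}
(2n-2)\,j\quad(j<i),\qquad 2n\,(i-1)\quad(i\le j\le n)
\end{equation}
colors. For $n=i=2$ this is the deficit $(2,4)$ found in \cite{lo}. To explain it in general, we solve the dual theory for all meson deformations.

\paragraph{The higgsing rule.}
Label the individual flavors of the cover by $r,s$, with flavor $r$ at node $i_r$. The general deformation is
\begin{equation}\label{def}
\Delta W=\sum_{r,s}\wt Q_s\,g_{sr}(X)\,Q_r,\qquad g_{sr}\in e_{i_s}\Lambda e_{i_r}.
\end{equation}
With an orientifold it is taken invariant under transposition. Let $P=\bigoplus_s\Lambda e_{i_s}$, so that $\dim e_jP=(HF)_j$. The coupling defines a map of left $\Lambda$-modules,
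\begin{equation}
g:P\to P,\qquad (y_s)\mapsto\Big(\sum_sy_sg_{sr}\Big),\qquad \rho_j=\text{rank of $g$ on }e_jP .
\end{equation}
The result is as follows.
\begin{quote}
The deformed dual has a supersymmetric classical vacuum with $M=0$ if and only if $\wt N_j\ge\rho_j$ for all $j$. Away from baryonic branches, that is, when the trace parts of the D-terms vanish too, all such vacua are isomorphic. The unbroken group has the original type, with ranks
\begin{equation}\label{higgs}
\wt N_j-\rho_j=\dim e_j(\operatorname{coker}g)+\eta_j+\eta_{j^*}-N_j .
\end{equation}
The number of light quarks at node $j$ is the number of generators at $j$ in a minimal generating set of the module $\ker g$.
\end{quote}

To derive this, carry the coefficients in (\ref{def}) through section 3 as constant arrows from plus to minus vertices. In the last frame only singlets leave a minus vertex, so a term containing $k$ coefficients contains at least $k$ singlets. The term linear in $M$ is fixed by the dictionary:
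\begin{equation}
\Delta\wt W=\sum_{I,r,s}\langle g_{sr},p^I\rangle\,(M_I)_{sr}+O(M^2).
\end{equation}
Adding products of mesons to (\ref{def}) would only change the $O(M^2)$ terms. At $M=0$ the F-term equations are exactly
\begin{equation}\label{fterms}
\frac{\partial W_m}{\partial Y}=0,\qquad \wt q_r\,p(Y)\,q_s=-\langle g_{sr},p\rangle\quad\text{for all }p\in\Lambda .
\end{equation}

The first equation makes the dual color space $\wt V=\bigoplus\wt V_j$ a $\Lambda$-module. Put $P'=\bigoplus_r(e_{i_r}\Lambda)^*$. The quarks define module maps $P\to\wt V\to P'$. The first sends $(y'_s)$ to $\sum y'_sq_s$, and the second sends $\xi$ to the functional $(y_r)\mapsto\sum\wt q_ry_r\xi$. The second equation in (\ref{fterms}) says that their composition is the fixed map $\gamma$ given by
\begin{equation}
\gamma(y')(y)=-\sum_{r,s}\langle g_{sr},\,y_ry'_s\rangle=-\sum_r\Big\langle\sum_s\phi(y'_s)g_{sr},\ y_r\Big\rangle ,
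\end{equation}
where we used (\ref{assoc}). Since the pairing is nondegenerate, $\ker\gamma=\phi^{-1}(\ker g)$. The module $U=\operatorname{im}\gamma$ therefore has dimensions $\rho_j$.

As $\gamma$ factors through $\wt V$, every solution has $\wt N_j\ge\rho_j$. Conversely, $U$ itself solves (\ref{fterms}), with $q_s$ the image of the $s$-th generator of $P$ and $\wt q_r$ the evaluation on $e_{i_r}$. This is the minimal realization of \cite{hk}. We complete it to $\wt V=U\oplus V'$ with all fields zero on $V'$.

For the D-terms, merge the flavor vertices into one vertex of dimension one \cite{cb}. By King's theorem \cite{king}, a quiver representation admits a metric solving the unitary D-term equations with zero Fayet--Iliopoulos terms if and only if it is semisimple. The metric is then unique up to automorphisms.

Now $U$ together with the flavor vertex is simple: it is generated by the $q_s$, and no nonzero submodule is killed by all $\wt q_r$. So $U\oplus V'$ is a vacuum. Conversely, in any semisimple solution the summand containing the flavor vertex has these two properties, and is therefore isomorphic to $U$. The other summands are simple $\Lambda$-modules, on which $Y=0$ because long paths vanish in $\Lambda$. This proves uniqueness and (\ref{higgs}) in the cover.

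With an orientifold, the F-terms and D-terms are those of the cover restricted to invariant fields. We need only show that $U$ can be made invariant. The transpose of $U$ is another simple solution of (\ref{fterms}), so there is a unique isomorphism between the two which is the identity on the flavor vertex. This isomorphism is a nondegenerate pairing of $U_j$ with $U_{\bar\jmath}$ for which the projection conditions hold. Exchanging its arguments and multiplying by the symmetry sign of $\wt V_j$ gives another such pairing, so by uniqueness it has the right symmetry. It is unitary by uniqueness of the metric. Hence $U$ embeds in $\wt V$ as a nondegenerate subspace, and the unbroken group acts on its complement.

Finally we count the light quarks. Fix one color in $V'_j$ and call the corresponding one-dimensional module $S_j$. The fundamentals carrying this color are the fluctuations of $Y$ from $U$ to $S_j$ and of $q$ along $S_j$. The massless ones are the solutions of the linearized equations $\partial W_m/\partial Y=0$, modulo broken gauge transformations.

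Such a solution is the same as an extension $0\to S_j\to E\to U\to0$ of $\Lambda$-modules together with a lift $P\to E$ of $\gamma$. Restricting the lift gives a homomorphism $\ker\gamma\to S_j$. Conversely, each homomorphism $\psi$ arises from exactly one such pair, namely $E=(P\oplus S_j)/\{(y,-\psi(y)):y\in\ker\gamma\}$. The number of light quarks is thus $\dim\operatorname{Hom}_\Lambda(\ker\gamma,S_j)$, which is the number of minimal generators at $j$. It is unchanged by $\phi$. This proves the rule.

The traces $\Tr Y_{ij}Y_{ji}$ vanish in this vacuum, since paths are nilpotent. Double-trace terms therefore affect neither the solution nor the masses of charged fields.

\paragraph{Comparison with the branes.}
Let a sixbrane in interval $i$ lie on the line $\ell(v,w)=0$. A fourbrane at $(v,w)$ is at a distance proportional to $|\ell(v,w)|$ from it. As for a single gauge factor \cite{ah}, we accordingly assign it the coupling
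\begin{equation}\label{six}
\Delta W=\wt Q\,\ell(v,w)\,Q .
\end{equation}
This is a combination of $\wt QX_i\wt X_iQ$ and $\wt Q\wt X_{i+1}X_{i+1}Q$. For $\ell=\ell_i$ it is the coupling proposed in \cite{lo}. We show that (\ref{six}) reproduces both the ranks and the flavors found by brane moves. Since $g$ is diagonal, we can treat one sixbrane at a time.

By (\ref{ring}), the cokernel of $g$ at node $j$ is obtained by restricting the two relations to the line $\ell=0$. Let $t$ be a coordinate on this line. The second relation becomes $t^{L-\max(i,j)}$. The first becomes $t^{\min(i,j)}$, unless $\ell\propto\ell_a$ and $j\ge a$, in which case it vanishes identically. Comparing with (\ref{free}) and (\ref{blocked}), we find in every case
\begin{equation}\label{match}
e_j(\operatorname{coker}g)=\CC[t]/(t^{d_j}).
\end{equation}
So (\ref{higgs}) equals the rank given by the linking numbers.

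For the flavors, (\ref{assoc}) shows that $(y,y')\mapsto\langle yy',1\rangle$ pairs $e_i\Lambda e_j$ with $e_j\Lambda e_i$ nondegenerately. Since $\ell$ is central, $\ker g$ is dual to $e_i\Lambda/\ell e_i\Lambda$. Its generators correspond to the elements of this quotient killed by all arrows. The components of the quotient are again $\CC[t]/(t^{d_j})$.

A step of $j$ away from $i$ acts as multiplication by 1, and has a kernel exactly when $d_j$ decreases. A step towards $i$ across fivebrane $b$ acts as $\ell_b$. For $b=a$ this is zero. Otherwise it is a nonzero multiple of $t$, and has a kernel exactly when $d_j$ does not increase.

For (\ref{free}), both steps have a kernel only at $j=L-i$. For (\ref{blocked}), they do so only at $j=a$ and $j=a-1$. Each time the common kernel is spanned by $t^{d_j-1}$. We obtain one flavor at node $L-i$ in the free case, and one each at nodes $a$ and $a-1$ in the blocked case. These are the flavors seen in the brane configuration.

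This refines the four-fivebrane result. The light spectrum was examined in \cite{lo} for a symmetric coupling, which corresponds to $\ell=w$, and was found unchanged, as in our free case. The coupling that \cite{lo} attributes to the $G$ central sixbranes and their mirrors belongs to the blocked case. With it the higgsed $SU$ factor has $F+G$ flavors, while the $SO$ factor keeps $2G$ vectors.

\paragraph{The quartic terms are necessary.}
Let $L\ge3$. The $U(1)$ symmetries of the sixbranes force $g$ to be diagonal, so the most general coupling of one sixbrane is a polynomial $g(v,w)$. It has no constant term if the flavor is massless. Suppose that it has no linear term either.

If $i\le L-2$, the cokernel at node 1 is $\CC[v,w]/(\ell_1,\ell_{i+1}\cdots\ell_L,g)$, which has dimension at least 2. The branes give $d_1=1$ unless the sixbrane is parallel to fivebrane 1. In the same way, node $L-1$ gives a contradiction if $i\ge2$ and the sixbrane is not parallel to fivebrane $L$.

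The contribution of a sixbrane to the dual ranks can therefore be reproduced without a term $\wt QX\wt XQ$ only if it lies in an end interval and is parallel to the outer fivebrane of that interval. These are exactly the sixbranes for which (\ref{six}) vanishes.

\section{Other Product Groups}

The derivations of (\ref{wdual}), (\ref{assoc}), (\ref{genranks}) and the higgsing rule used only three facts: the form (\ref{w}) on a simply laced Dynkin diagram, the condition (\ref{reg}), and invariance under a transposition that does not exchange adjacent nodes. They therefore apply more widely.

Without a projection, $\eta=0$. We then obtain the duals without light adjoints proposed in \cite{bh,fang}, for all masses obeying (\ref{reg}), now with a derivation of the superpotential and with all their meson deformations.

For a projection, take a diagram automorphism $i\to\bar\imath$ of order one or two that has a fixed node and preserves $N$, $F$ and $m$. Pair $V_i$ with $V_{\bar\imath}$ by a form of symmetry $\sigma_i=\sigma_{\bar\imath}=\pm1$, so that $\epsilon_i=\sigma_i$ on fixed nodes. Impose $\wt Q_{\bar\imath}=Q_i^T$ and
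\begin{equation}
X_{ij}^T=t_{ij}X_{\bar\jmath\,\bar\imath},\qquad t_{ij}t_{\bar\jmath\,\bar\imath}=\sigma_i\sigma_j,\qquad t_{ij}t_{ji}=\kappa ,
\end{equation}
where the $t_{ij}$ are signs and $\kappa$ is the same on all edges. The second equation makes the first consistent. The third gives $D_i^T=\kappa D_{\bar\imath}$, so (\ref{w}) is invariant. The term $\sum\Tr Z_{jl}y_{lj}$ in (\ref{step}) is invariant when $Y$ carries the same signs as $X$, so the projection keeps its form at each step.

These conditions can always be solved on an edge that is not fixed. On a fixed edge they require $\sigma_i\sigma_j=\kappa$. The fixed nodes are thus all orthogonal, all symplectic, or alternating. The resulting theories are listed in table \ref{t2}.

\begin{table}[h]
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
cover & automorphism & gauge group\\ \hline\hline
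$A_{2n-1}$ & order two & $SU^{\,n-1}\times G_1$\\ \hline
$D_{n+1}$ & order two & $SU\times G_1\times\cdots\times G_{n-1}$\\ \hline
$E_6$ & order two & $SU\times SU\times G_1\times G_2$\\ \hline
$A_n,\ D_n,\ E_n$ & identity & $G_1\times\cdots\times G_n$\\ \hline
\end{tabular}
\caption{Projected theories. The factors $G_i$ are all $SO$, all $Sp$, or alternate between the two.}\label{t2}
\end{center}
\end{table}

Under the condition on (\ref{inter}), each of these theories has a dual with ranks (\ref{genranks}) and superpotential (\ref{wdual}), and its meson deformations obey (\ref{higgs}). The dual node $i$ has the type of the electric node $i^*$, which differs from that of $i$ only for alternating chains with an even number of nodes. The cases based on $A_2$ appear in \cite{ils}, and the alternating chains are the theories for which duals were conjectured from branes in \cite{aot}.

We have not treated parallel fivebranes, or a fivebrane lying on the orientifold. Both bring light tensor fields, which lie outside the elementary dualities assumed here. We have also not determined the light singlets after the deformation, whose masses can depend on the $O(M^2)$ terms.

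\end{document}
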